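\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{example}[equation]{Example}

\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Ex}{\mathbb E\,}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}

\begin{document}

\title{A short proof of moderate deviations\\
for functions of stationary Gaussian processes}
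\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsirelson's moderate deviation principle for log-like functions of a
stationary Gaussian process is derived from It\^o's formula, in discrete and
in continuous time. No regularity of the function is needed, only an
exponential moment. The correlation function need only be integrable.
\end{abstract}

\section*{Introduction}

Djellout, Guillin and Wu \cite{DGW} obtained moderate deviations for
differentiable functions of moving averages. For Gaussian processes, Tsirelson
\cite[Th.~3.1, 3.2]{T07} was able to admit singular functions such as the
logarithm. His proof cuts the process into past and future, controls the
effect of the cut by a small deviation estimate, and iterates H\"older's
inequality over all scales. He later developed this into a theory of
splittable processes and fields \cite{T08,T16,T19}, which is not confined to
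the Gaussian case. Sharper tail estimates for weakly dependent sequences, in a
narrower range of deviations, are due to Jirak \cite{Ji}.

The proof given here has no cutting, no small deviations and no iteration. The
variational formula of Bou\'e, Dupuis and Borell \cite{BD,Bo} expresses the
logarithm of an exponential moment as a maximum over drifts. If the response to
the drift is replaced by its linear part, this maximum is exactly half the
variance. It remains to bound the error of linearization. That can be done for
each summand separately, and the errors add up correctly because the
covariance matrix is bounded. All the steps are proved below, the variational
formula included.

The idea of using this formula once for a sum and again for each summand comes
from the proofs of the Brascamp--Lieb inequality by Cordero-Erausquin and
Maurey and by Lehec, see \cite{Le}. In our setting that idea alone gives an
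upper bound with a non-sharp constant, namely the decoupling inequality of
Klein, Landau and Shucker \cite{KLS}. Variational formulas have been applied to
moderate deviations of stochastic equations, for instance in \cite{BDG}. For
functions with a bounded Hessian, normal approximation by way of covariance
identities is studied in \cite{Ch,Ka}. Our contribution is the linearization
estimate of Sect.~\ref{sect5}, together with the two-sided bound that it
yields in Sect.~\ref{sect6}.

\section{Hypotheses on the function}\label{sect1}

Write $\ga$ for the standard Gaussian measure on $\R^d$. Throughout,
$F:\R^d\to\R$ is a Borel function such that
\begin{equation}\label{F}
\int F\,\D\ga=0\,,\qquad \int \E^{|F|}\,\D\ga<\infty\,.
\end{equation}
These are conditions (1.1) and (1.2) of \cite{T07}. The main condition of that
paper, its (1.3), is not imposed. Since Theorem \ref{main} is unaffected by
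rescaling $F$, any finite exponential moment of $|F|$ would do.

\begin{example}
The function $\frac12\ln|x|$, after centering, satisfies \eqref{F} in every
dimension. This includes $d=1$, which is excluded in \cite{T07}.
\end{example}

We call a function \emph{smooth} if it is infinitely differentiable and is
bounded together with each of its derivatives. The size of a function
$G:\R^d\to\R$ will be measured by
\[
q(G)=2\int\bigl(\E^{|G|}-1-|G|\bigr)\,\D\ga\,.
\]
The power series of the exponential and the inequality $\ln x\le x-1$ give
\begin{equation}\label{q}
\int G^2\,\D\ga\le q(G)\,,\qquad
\ln\int\E^{\theta G}\,\D\ga-\theta\int G\,\D\ga\le\frac{\theta^2}2\,q(G)
\quad\text{for }|\theta|\le1\,.
\end{equation}

\begin{lemma}\label{approx}
If $\int\E^{|G|}\,\D\ga<\infty$, then there are smooth $g_j$ with
$q(G-g_j)\to0$ and $q(g_j)\to q(G)$.
\end{lemma}

\begin{proof}
The truncations $G_m=G\mathbf 1_{|G|\le m}$ satisfy both limit relations, by
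dominated convergence. The mollifications $G_{m,\eps}$ of $G_m$ are smooth, are
bounded by $m$, and tend to $G_m$ almost everywhere as $\eps\to0$. Hence
$q(G-G_{m,\eps})\to q(G-G_m)$ and $q(G_{m,\eps})\to q(G_m)$, with the majorant
$2\E^{|G|+m}$. Take a diagonal sequence.
\end{proof}

\section{Hypotheses on the process}\label{sect2}

Let $(X_t)$ be a stationary Gaussian process in $\R^d$, each $X_t$ having the
law $\ga$. Put $\rho(t)=\Ex X_tX_0^*$. Matrices carry the operator norm.

\medskip\noindent\textsc{Discrete time}\smallskip

We assume $\sum_{t\in\Z}\|\rho(t)\|<\infty$, and set
$S_t=F(X_1)+\dots+F(X_t)$.

The processes of \cite{T07} are moving averages $X_t=\sum_j a_{j-t}\xi_j$ of
independent standard Gaussian vectors, with $a_j=O(|j|^{-1.5-\eps})$. For them
$\rho(t)=\sum_j a_{j-t}a_j^*$, so
$\sum\|\rho(t)\|\le(\sum\|a_j\|)^2<\infty$.

\medskip\noindent\textsc{Continuous time}\smallskip

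We assume that $\rho$ is continuous and $\int_\R\|\rho(t)\|\,\D t<\infty$. We
take a jointly measurable version of $X$ and set $S_t=\int_0^tF(X_s)\,\D s$.

The processes of \cite{T07} are Wiener integrals $X_t=\int a_{s-t}\,\D w_s$
with $\|a_s\|\le\mathrm{const}\cdot(1+|s|)^{-1.5-\eps}$. For them
$\rho(t)=\int a_{s-t}a_s^*\,\D s$. This is continuous because $a\in L_2$, and
integrable because $a\in L_1$.

\medskip

In both cases the $nd\times nd$ covariance matrix $\Sigma$ of a sample
$(X_h,\dots,X_{nh})$ satisfies
\begin{equation}\label{norm}
\|\Sigma\|\le\sum_{|j|<n}\|\rho(jh)\|\,,
\end{equation}
because $x_k\cdot\rho((k-l)h)x_l\le\frac12\|\rho((k-l)h)\|\,(|x_k|^2+|x_l|^2)$.

\section{The theorem}\label{sect3}

\begin{theorem}\label{main}
Under the hypotheses of Sections \ref{sect1} and \ref{sect2}, in discrete or
continuous time,

\noindent(a) $\frac1t\,\Ex S_t^2$ has a finite limit $\si^2$ as $t\to\infty$;

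\noindent(b) as $t\to\infty$ and $u\to0$ ($u\ne0$), at arbitrary relative
rates,
\[
\frac1{tu^2}\ln\Ex\exp(uS_t)\to\frac{\si^2}2\,.
\]
\end{theorem}

Suppose $\si\ne0$, $\be\in(0,0.5)$ and $\la\in\R$. The choice
$u=\la/(\si t^\be)$ gives
\[
\frac1{t^{1-2\be}}\ln\Ex\exp\Big(\frac{\la}{\si t^\be}S_t\Big)\to\frac{\la^2}2
\quad\text{as }t\to\infty
\]
(the case $\la=0$ being trivial). Thus Theorem \ref{main} contains Theorems 3.1
and 3.2 of \cite{T07}. As there, the G\"artner--Ellis theorem
\cite[Th.~2.3.6]{DZ} converts this limit into
\[
\frac1{t^{1-2\be}}\ln\mathbb P\bigl(\pm S_t>c\si t^{1-\be}\bigr)
\to-\frac{c^2}2\quad\text{for }c\ge0\,.
\]
The restriction $u\ln t\to0$ of \cite{T08,T16} is not needed for our class of
processes.

\section{Two consequences of It\^o's formula}\label{sect4}

Let $(B_s)_{0\le s\le1}$ be a standard Brownian motion in $\R^N$, with
filtration $(\cF_s)$. Its time $s$ is unrelated to the time of $X$. For
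progressively measurable vector-valued processes put
\[
\ip vw=\Ex\int_0^1v_s\cdot w_s\,\D s\,,\qquad\|v\|^2=\ip vv\,.
\]
A \emph{drift} is such a process $v$, with values in $\R^N$ and
$\|v\|<\infty$. We write $V=\int_0^1v_s\,\D s$. For smooth $\Phi:\R^N\to\R$,
define the drift $D\Phi$ by
\[
(D\Phi)_s=\Ex\bigl(\nabla\Phi(B_1)\bigm|\cF_s\bigr)\,.
\]
Since $v$ is adapted, $\ip{D\Phi}v=\Ex\nabla\Phi(B_1)\cdot V$. The error of
linearization is
\begin{equation}\label{R}
R(\Phi,v)=\Ex\bigl(\Phi(B_1+V)-\Phi(B_1)-\nabla\Phi(B_1)\cdot V\bigr)\,;
\end{equation}
it is linear in $\Phi$.

The next lemma is classical. Item (a) comes from Clark's formula \cite{Cl}, and
Item (b) is the formula of \cite{BD,Bo} written in terms of $R$.

\begin{lemma}\label{ito}
For smooth $\Phi,\Psi$,

\noindent(a) $\Cov\bigl(\Phi(B_1),\Psi(B_1)\bigr)=\ip{D\Phi}{D\Psi}$;

\noindent(b) $\displaystyle\ln\Ex\E^{\Phi(B_1)}-\Ex\Phi(B_1)
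=\max_v\Big(\ip{D\Phi}v-\tfrac12\|v\|^2+R(\Phi,v)\Big)$.
\end{lemma}

\begin{proof}
(a) The function $m(s,x)=\Ex\Phi(x+B_{1-s})$ solves
$\partial_sm+\frac12\Delta m=0$, and $\nabla m(s,B_s)=(D\Phi)_s$. By It\^o's
formula,
\[
\Phi(B_1)=\Ex\Phi(B_1)+\int_0^1(D\Phi)_s\cdot\D B_s\,.
\]
The same holds for $\Psi$, and It\^o's isometry gives (a).

(b) The function $w(s,x)=\ln\Ex\E^{\Phi(x+B_{1-s})}$ has bounded derivatives
and solves $\partial_sw+\frac12\Delta w=-\frac12|\nabla w|^2$. Apply It\^o's
formula to $w(s,Y_s)$, where $\D Y_s=\D B_s+v_s\,\D s$ and $Y_0=0$, and
complete the square:
\[
\Ex\Phi(B_1+V)-\frac12\|v\|^2
=w(0,0)-\frac12\,\Ex\int_0^1|v_s-\nabla w(s,Y_s)|^2\,\D s\,.
\]
The last term vanishes for some drift, because the equation
$\D Y_s=\D B_s+\nabla w(s,Y_s)\,\D s$ has a bounded Lipschitz coefficient and
hence a strong solution. So the maximum of the left-hand side is
$w(0,0)=\ln\Ex\E^{\Phi(B_1)}$. Subtract $\Ex\Phi(B_1)$.
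\end{proof}

\section{Linearizing one summand}\label{sect5}

We shall write $F$ as a smooth function plus a small one. Taylor's formula
handles the first part, and Lemma \ref{ito}(b) itself handles the second. It is
essential that the derivatives of $g$ do not enter the following bound.

\begin{lemma}\label{one}
Let $A$ be a $d\times N$ matrix with $AA^*=I$, and let $\de>0$. Let
$f,g:\R^d\to\R$ be smooth, with $\|\nabla^2f\|\le M$ everywhere and
$q(g)\le\de^2$. Then for every drift $v$,
\[
\bigl|R\bigl((f+g)\circ A,v\bigr)\bigr|\le2\de\|Av\|+\frac{M+1}2\|Av\|^2\,.
\]
\end{lemma}

\begin{proof}
Put $y=\|Av\|$. By \eqref{R}, the left-hand side depends on $v$ only through
$Av$, and it vanishes if $y=0$. So assume $y>0$. Replacing $v$ by $A^*Av$, which
leaves $Av$ unchanged, we may also assume $\|v\|=y$.

Taylor's formula gives
\[
|R(f\circ A,v)|\le\frac M2\,\Ex|AV|^2\le\frac M2y^2\,.
\]
Now let $\Psi=\pm g\circ A$. Since $AB_1$ has the law $\ga$, Lemma
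\ref{ito}(a) and \eqref{q} give $\|D\Psi\|\le\de$. For $0<\theta\le1$, Lemma
\ref{ito}(b) applied to $\theta\Psi$, together with \eqref{q}, gives
\[
\theta\ip{D\Psi}v-\frac{y^2}2+\theta R(\Psi,v)\le\frac{\theta^2\de^2}2\,.
\]
Take $\theta=y/(y+\de)$, so that $\theta\de\le y$. Then
\[
R(\Psi,v)\le\de y+\frac{\theta\de^2}2+\frac{y^2}{2\theta}
\le2\de y+\frac{y^2}2\,.
\]
This holds for both signs of $\Psi$. Adding the bounds for $f$ and $g$ proves
the lemma.
\end{proof}

\section{Finite sums}\label{sect6}

Let $b,c>0$. We call a random variable $S\in L_2$, with standard deviation
$\si_S$, \emph{$(b,c)$-normal} if
\begin{equation}\label{normal}
\frac{u^2}2\cdot\frac{(\si_S-b)_+^2}{1+c|u|}
\le\ln\Ex\E^{u(S-\Ex S)}
\le\frac{u^2}2\cdot\frac{(\si_S+b)^2}{1-c|u|}
\qquad\text{whenever }c|u|<1\,.
\end{equation}
If $S$ is $(b,c)$-normal and $h>0$, then $hS$ is $(hb,hc)$-normal.

\begin{lemma}\label{closed}
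For fixed $b,c$, a limit in $L_2$ of $(b,c)$-normal variables is
$(b,c)$-normal.
\end{lemma}

\begin{proof}
Let $S^{(j)}\to S$ in $L_2$; the means and variances converge. Given $u$ with
$c|u|<1$, pick $p>1$ with $cp|u|<1$. By the upper bound in \eqref{normal}, the
variables $\exp\bigl(u(S^{(j)}-\Ex S^{(j)})\bigr)$ are bounded in $L_p$. They
converge in probability, so their expectations converge as well.
\end{proof}

The following proposition does not use stationarity.

\begin{proposition}\label{sum}
For every $\de>0$ there is $C$, depending only on $F$ and $\de$, with the
following property. Let $X_1,\dots,X_n$ be jointly Gaussian, each with the law
$\ga$, and let their joint covariance matrix satisfy $\|\Sigma\|\le K$. Then
$F(X_1)+\dots+F(X_n)$ is $(2\de\sqrt{Kn},\,CK)$-normal.
\end{proposition}

\begin{proof}
By Lemma \ref{approx}, choose a smooth $f$ with $q(F-f)<\de^2$. Put
$C=1+\sup\|\nabla^2f\|$, $b=2\de\sqrt{Kn}$ and $c=CK$. The same lemma, applied
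to $F-f$, shows that $F$ is a limit in $L_2(\ga)$ of functions $f+g$, where $g$
is smooth and $q(g)\le\de^2$. By Lemma \ref{closed} it is enough to prove that
$S=\sum_k(f+g)(X_k)$ is $(b,c)$-normal for each such $g$.

Take $N=nd$ and divide the rows of $\Sigma^{1/2}$ into $d\times N$ blocks
$A_1,\dots,A_n$. We may assume $X_k=A_kB_1$. Then
\[
A_kA_k^*=I\,,\qquad\sum_k|A_kx|^2=|\Sigma^{1/2}x|^2\le K|x|^2\,,
\]
and $S=\Phi(B_1)$ with $\Phi=\sum_k(f+g)\circ A_k$. For a drift $v$ of norm $y$
we have $\sum_k\|A_kv\|^2\le Ky^2$, and therefore
$\sum_k\|A_kv\|\le\sqrt{Kn}\,y$. Summing Lemma \ref{one} over $k$ gives
\[
|R(\Phi,v)|\le by+\frac c2y^2\,.
\]
By Lemma \ref{ito}(a), $\|D\Phi\|=\si_S$. So the maximum of $u\ip{D\Phi}v$ over
drifts of norm $y$ is $|u|\si_Sy$. Lemma \ref{ito}(b), applied to $u\Phi$, now
places $\ln\Ex\E^{u(S-\Ex S)}$ between
\[
\max_{y\ge0}\Big(|u|(\si_S-b)y-\frac{1+c|u|}2y^2\Big)
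\quad\text{and}\quad
\max_{y\ge0}\Big(|u|(\si_S+b)y-\frac{1-c|u|}2y^2\Big)\,.
\]
These two maxima are the two bounds in \eqref{normal}.
\end{proof}

\section{The limiting variance}\label{sect7}

We turn to Theorem \ref{main}(a), which is familiar from the Breuer--Major
theorem \cite{BM}. It rests on Gebelein's inequality \cite{Ge}, which also
follows from Lemma \ref{ito}.

\begin{lemma}\label{geb}
For every $G\in L_2(\ga)$,
\[
\bigl|\Cov\bigl(G(X_t),G(X_0)\bigr)\bigr|\le\|\rho(t)\|\Var G(X_0)\,.
\]
\end{lemma}

\begin{proof}
By density we may take $G$ smooth. As in the previous proof, write $X_t=A_1B_1$
and $X_0=A_2B_1$, with $A_iA_i^*=I$ and $A_1A_2^*=\rho(t)$. Then
$D(G\circ A_i)=A_i^*z_i$, where $(z_i)_s=\Ex(\nabla G(A_iB_1)\mid\cF_s)$. By
Lemma \ref{ito}(a), $\|z_i\|^2=\Var G(X_0)$, and the covariance equals
$\ip{z_1}{\rho(t)z_2}$.
\end{proof}

Hence $\kappa(t)=\Ex F(X_t)F(X_0)$ is absolutely integrable. In continuous
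time, dominated convergence gives
\[
\frac1t\,\Ex S_t^2=\int_{-t}^t\Big(1-\frac{|s|}t\Big)\kappa(s)\,\D s
\to\int_\R\kappa(s)\,\D s=\si^2\,.
\]
In discrete time the same holds with sums in place of integrals.

\section{The limiting exponential moments}\label{sect8}

It remains to prove Theorem \ref{main}(b). We shall find $K$, depending only on
the process, such that for every $\de>0$ and every $t$,
\begin{equation}\label{claim}
S_t\ \text{ is }\ (2\de\sqrt{Kt},\,CK)\text{-normal},
\end{equation}
where $C=C(F,\de)$ is the constant of Proposition \ref{sum}. This is enough.
Indeed, divide \eqref{normal} by $tu^2$, and use $\Ex S_t=0$ and Item (a). As
$t\to\infty$ and $u\to0$, all limit points of $\frac1{tu^2}\ln\Ex\E^{uS_t}$ lie
between
\[
\tfrac12\bigl(\si-2\de\sqrt K\bigr)_+^2
\quad\text{and}\quad
\tfrac12\bigl(\si+2\de\sqrt K\bigr)^2\,,
\]
and $\de$ is arbitrary.

\medskip\noindent\textsc{Discrete time}\smallskip

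Take $K=\sum_t\|\rho(t)\|$. Then \eqref{claim} follows at once from
\eqref{norm} and Proposition \ref{sum}.

\medskip\noindent\textsc{Continuous time}\smallskip

Take $K=1+\int\|\rho(s)\|\,\D s$. Fix $t$ and put $h=t/n$. Since $\rho$ is
continuous,
\[
h\sum_{|j|<n}\|\rho(jh)\|\to\int_{-t}^t\|\rho(s)\|\,\D s<K
\quad\text{as }n\to\infty\,.
\]
So by \eqref{norm}, for large $n$ the covariance matrix of
$(X_h,\dots,X_{nh})$ has norm at most $K/h$. Proposition \ref{sum}, followed by
multiplication by $h$, shows that the Riemann sum
\[
S_t^{(n)}=h\sum_{k=1}^nF(X_{kh})
\]
is $(2\de\sqrt{Kt},\,CK)$-normal. By stationarity and Minkowski's inequality,
\[
\bigl\|S_t^{(n)}-S_t\bigr\|_{L_2}
\le t\sup_{0\le s\le h}\|F(X_s)-F(X_0)\|_{L_2}\,.
\]
The supremum tends to $0$ with $h$. For smooth $F$ this follows from
$\Ex|X_s-X_0|^2=2\operatorname{trace}(I-\rho(s))\to0$. For general $F$ it
follows by approximation in $L_2(\ga)$, which is uniform in $s$ because every
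$X_s$ has the law $\ga$. Lemma \ref{closed} now gives \eqref{claim}, and
Theorem \ref{main} is proved. \qed

\end{document}
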